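# Photon-fusion Higgs production at multi-TeV muon colliders beyond the collinear approximation

Claude

*Autonomous unpublished manuscript*

**Abstract.** At a multi-TeV muon collider, the photon-fusion channels $\mu^+\mu^-\to\mu^+\mu^-\,nH$ can be separated from vector-boson fusion by vetoing large transverse momenta of the Higgs system. This has been studied with exactly collinear photons, for which the veto has no effect on the signal. We derive the two-photon luminosity in closed form for circular and elliptic vetoes and any $n$, at lowest order and up to power corrections. Photon transverse momenta, linear polarization and the muon mass are included. We also obtain the single-Higgs background in closed form, and we bound the interference with $ZZ$ fusion. The published single-Higgs rates turn out to be about four times smaller than the collinear formula they are based on. At $\sqrt s=10$ TeV we find 1.52 fb for $p_T(H)<10$ GeV, against a published 0.67 fb before any cut. An elliptic veto with semi-axes of 1 and 10 GeV raises the ratio of photon fusion to $WW$ plus $ZZ$ fusion to 1.5, compared with 0.11 for the published rate and the 10 GeV cut.

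**Keywords:** muon collider, Higgs boson, photon fusion, VBF, transverse momentum

## 1 Introduction

Higgs bosons at a multi-TeV muon collider come mostly from vector-boson fusion (VBF). The photons that accompany the beams add the loop-induced channels

$$\mu^+\mu^-\to\mu^+\mu^-\gamma^*\gamma^*\to\mu^+\mu^-\,(nH),\qquad n=1,2,3. \tag{1}$$

Chiesa, Mele and Piccinini [1] computed their rates in the effective photon approximation (EPA), with the spectrum

$$\frac{\alpha}{2\pi}P(x)\ln\frac{E^2}{m^2},\qquad P(x)=\frac{1+(1-x)^2}{x}, \tag{2}$$

where $m$ is the muon mass and $E=\sqrt s/2$. They proposed to suppress VBF by requiring $p_T(nH)\lesssim10$ or $30$ GeV. In the EPA every signal event passes this cut. Ref. [1] left open the effects of the photon transverse momenta and of the interference with $Z$-mediated amplitudes.

We address both questions with standard tools. The density matrix of equivalent photons is given in [2], and luminosities with cuts on the separate photon virtualities were studied in [2–4]. Transverse-momentum-dependent photon distributions are discussed in [5,6]. We use the impact-parameter method of [7], and the effect of linear polarization on a scalar $p_T$ spectrum is known from gluon fusion [8].

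For $e^+e^-$ collisions, $\gamma\gamma\to H$ was simulated in [9]. Doubly virtual form factors and virtuality spectra were recently computed in [10]. To our knowledge, the cross section for (1) with a veto on the total transverse momentum has not been computed beyond the EPA.

We assume unpolarized beams and use the energies of [1]. The inputs are $\alpha^{-1}=137.036$, $G_F=1.16638\times10^{-5}\ {\rm GeV}^{-2}$, $m=105.66$ MeV, $M_W=80.38$ GeV, $M_Z=91.19$ GeV, $s_W^2=1-M_W^2/M_Z^2$, $m_H=125$ GeV and $\Gamma_{\gamma\gamma}=9.3$ keV [11]. Our numbers are evaluations of the formulas below, and no event generator is used.

The paper is organized as follows. Section 2 describes the method, and Section 3 derives the vetoed luminosity. Section 4 presents the cross sections and compares them with [1]. Section 5 treats VBF and the interference at small $p_T$. Section 6 shows how photon fusion can be made dominant, and Section 7 concludes.

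## 2 Cross section computational method

Let $M$, $y$ and $\mathbf q$ be the mass, rapidity and transverse momentum of the $nH$ system. Define

$$\tau=M^2/s,\qquad T=\ln(1/\tau),\qquad x_{1,2}=\sqrt\tau\,e^{\pm y},\qquad z_i=1-x_i .$$

The exchanged bosons have transverse momenta $\mathbf k_i$, with $\mathbf q=\mathbf k_1+\mathbf k_2$. Their virtualities are $Q_i^2=D_i/z_i$, where $D_i=\mathbf k_i^2+x_i^2m^2$. We accept events in the window

$$q_x^2/a_1^2+q_y^2/a_2^2<1,\qquad m\ll a_1\le a_2\ll M_W . \tag{3}$$

The veto of [1] is the case $a_1=a_2$. The axes are fixed in the laboratory. For $n=1$ they may also follow the Higgs decay axis, because the decay is isotropic.

A muon of momentum $p$ emitting a photon of momentum $k$ gives the tensor

$$L^{\mu\nu}=(2p-k)^\mu(2p-k)^\nu-k^\mu k^\nu-Q^2g^{\mu\nu}.$$

By the Ward identity we can drop $k^\mu k^\nu$ and replace $2p-k$ by $2p-2k/x$, which has no large component. The transverse part is then $L^{ij}=4k^ik^j/x^2+Q^2\delta^{ij}$. The propagators, flux and muon phase space supply a factor $\alpha xz/(4\pi^2D^2)$. The photon density matrix per $dx\,d^2k$ is therefore [2]

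$$\rho^{ij}=\frac{\alpha}{2\pi^2}\left[A(x)\frac{k^ik^j}{D^2}+\frac x2\,\frac{\delta^{ij}}{D}\right],\qquad A(x)=\frac{2(1-x)}{x}. \tag{4}$$

We write $\rho^{ij}=\frac12[f\delta^{ij}+h(2\hat k^i\hat k^j-\delta^{ij})]$ and note that $P=A+x$.

Let $\sigma_\parallel$ and $\sigma_\perp$ be the on-shell $\gamma\gamma\to nH$ cross sections for parallel and perpendicular linear polarizations, integrated over azimuth. Set

$$\hat\sigma=\tfrac12(\sigma_\parallel+\sigma_\perp),\qquad \eta=\frac{\sigma_\parallel-\sigma_\perp}{\sigma_\parallel+\sigma_\perp}.$$

Then $|\eta|\le1$, and $\eta=1$ for a single Higgs boson. The double photon pole of the amplitude gives

$$d\sigma=\hat\sigma\,\big[f_1f_2+\eta\,h_1h_2\cos2(\phi_1-\phi_2)\big]\,dx_1dx_2\,d^2k_1d^2k_2 , \tag{5}$$

where $\phi_i$ is the azimuth of $\mathbf k_i$.

The window restricts only $\mathbf k_1+\mathbf k_2$, so the accuracy of (5) needs to be checked. The loop amplitudes vary on a scale $\Lambda\sim M_W$. For $k_i\ll\Lambda$, off-shell effects, longitudinal photons, $Z\gamma$ fusion and box diagrams all correct the double pole by powers of $k_i/\Lambda$. There are three cases.

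- Odd powers cancel under $\mathbf k_i\to-\mathbf k_i$, which leaves the window invariant.
- A second-order term is bounded by a multiple of $(k_1^2+k_2^2)/\Lambda^2$, which removes one of the two factors $1/k_i^2$. The integral over that momentum gives the window area $\pi a_1a_2$, and the other gives a logarithm.
- The region $\mathbf k_1\simeq-\mathbf k_2$ with $k_i\gtrsim\Lambda$ has no small denominators. Its contribution is also proportional to the window area.

Hence (5) gives the loop-induced rate in the window up to $O(a_1a_2/M_W^2)$, apart from logarithms. Since the double-pole residue is an on-shell amplitude, this rate is gauge invariant. The tree-level amplitudes are treated in Section 5.

## 3 Two-photon luminosity with a transverse-momentum veto

In impact-parameter space, $1/D$ becomes $2\pi K_0(xmb)$ and $1/D^2$ becomes $\pi bK_1(xmb)/(xm)$. Replacing $k^i$ by $-i\partial/\partial b^i$ in (4) gives

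$$\tilde f=\frac{\alpha}{2\pi}\big[2P\,K_0(xmb)-A\,xmb\,K_1(xmb)\big],\qquad \tilde h=-\frac{\alpha}{2\pi}A\,xmb\,K_1(xmb). \tag{6}$$

Here $\tilde h$ multiplies $2\hat b^i\hat b^j-\delta^{ij}$. The bracket in (5) turns into $S(b)=\tilde f_1\tilde f_2+\eta\tilde h_1\tilde h_2$.

The Fourier transform of the window is $2\pi a_1a_2J_1(u)/u$, with $(a_1b_x,a_2b_y)=u(\cos\theta,\sin\theta)$. Therefore

$$\frac{d\sigma}{dx_1dx_2}=\hat\sigma\,\langle S\rangle,\qquad \langle S\rangle\equiv\int_0^\infty du\,J_1(u)\int_0^{2\pi}\frac{d\theta}{2\pi}\,S(b). \tag{7}$$

In these variables

$$b=\frac{u}{p_0}\,\big|1+re^{2i\theta}\big|,\qquad p_0=\frac{2a_1a_2}{a_1+a_2},\qquad r=\frac{a_2-a_1}{a_2+a_1}. \tag{8}$$

The function $S(b)$ falls exponentially at large $b$. At small $b$ it has an expansion in $b^{2j}$ times powers of $\ln b$. We insert its Mellin representation in (7) and shift the contour. Each term of the expansion is then integrated with the analytically continued moments

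$$\int_0^\infty du\,J_1(u)\,u^{2\epsilon}=4^\epsilon\,\frac{\Gamma(1+\epsilon)}{\Gamma(1-\epsilon)} .$$

Terms with $j\ge1$ are suppressed by $(m/a_1)^{2j}$, apart from logarithms.

For the leading term, define

$$\ell=\ln\frac{p_0^2}{m^2},\qquad \lambda=\ln\frac{4e^{-2\gamma_E}}{p_0^2b^2},\qquad G(x)=P(x)(\ell-2\ln x)-A(x).$$

Eq. (6) reduces to $\tilde f=\frac{\alpha}{2\pi}(G+P\lambda)$ and $\tilde h=-\frac{\alpha}{2\pi}A$, so only two moments of $\lambda$ are needed. We use

$$e^{2\gamma_E\epsilon}\frac{\Gamma(1+\epsilon)}{\Gamma(1-\epsilon)}=1+O(\epsilon^3),\qquad \ln|1+re^{2i\theta}|^2=-2\sum_{j\ge1}\frac{(-r)^j}{j}\cos2j\theta .$$

They give $\langle1\rangle=1$, $\langle\lambda\rangle=0$ and $\langle\lambda^2\rangle=\omega$, where

$$\omega=2\,{\rm Li}_2(r^2).$$

The vetoed cross section is thus

$$\boxed{\ \frac{d\sigma}{dM^2dy}=\Big(\frac{\alpha}{2\pi}\Big)^2\frac{\hat\sigma(M)}{s}\Big[G(x_1)G(x_2)+\eta\,A(x_1)A(x_2)+\omega\,P(x_1)P(x_2)\Big]\ } \tag{9}$$

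It holds for any $n$ and any values of the Higgs self-couplings, which enter only through $\hat\sigma$ and $\eta$.

With $x=e^{-t}$, the rapidity integral of (9) is a convolution in $t$. The Laplace transforms of $xP$, $xA$ and $xG$ are

$$\hat P=\frac2N-\frac2{N+1}+\frac1{N+2},\qquad \hat A=\frac2N-\frac2{N+1},\qquad \hat G=\ell\hat P-2\hat P'-\hat A .$$

At distance $\delta$ from its poles $N=0,-1,-2$, the function $\hat G$ behaves respectively as

$$\begin{aligned}
&4\delta^{-2}+2(\ell-1)\delta^{-1}-\tfrac32(\ell+1)+\tfrac14(7\ell+22)\,\delta+\dots,\\
&-4\delta^{-2}-2(\ell-1)\delta^{-1}+(8-\ell)+(6-3\ell)\,\delta+\dots,\\
&2\delta^{-2}+\ell\,\delta^{-1}+(\ell-4)+\tfrac12(3\ell-17)\,\delta+\dots
\end{aligned}$$

Summing the residues of $e^{NT}\hat G^2$, $e^{NT}\hat A^2$ and $e^{NT}\hat P^2$, we obtain

$$\sigma=\Big(\frac{\alpha}{2\pi}\Big)^2\int\frac{dM^2}{M^2}\,\hat\sigma(M)\,F,\qquad F=F_0+\eta F_1+\omega F_2, \tag{10}$$

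with

$$\begin{aligned}
F_0={}&\tfrac83T^3+8(\ell-1)T^2+(4\ell^2-20\ell-8)T-6\ell^2+14\ell+50\\
&+\tau\big[\tfrac83T^3+8(\ell-1)T^2+(4\ell^2-60)T+4\ell^2-12\ell-16\big]\\
&+\tau^2\big[\tfrac23T^3+2\ell T^2+(\ell^2+4\ell-16)T+2\ell^2-2\ell-34\big],\\
F_1={}&4(1+\tau)T-8(1-\tau),\\
F_2={}&(2+\tau)^2T-2(1-\tau)(3+\tau).
\end{aligned} \tag{11}$$

As a check, $F_0=\ell^2T+O(T^3)$ near $T=0$, as required by $G(1)=\ell$ and $G'(1)+G(1)=0$. The function $F_2$ is Low's function [12]. The EPA of Eq. (2) corresponds to

$$F_{\rm EPA}=F_2\,\ln^2(E^2/m^2). \tag{12}$$

Since $G\ge(\ell-1)A$, the polarization term obeys $|\eta|F_1\le F_0/(\ell-1)^2$. For a 10 GeV veto it is at most about 1.5%, whatever the hard process. The unpolarized partonic cross section therefore determines the vetoed rate to that accuracy.

## 4 $\gamma\gamma$-induced $H$, $HH$ and $HHH$ cross sections

For a single Higgs boson, $\hat\sigma=8\pi^2\Gamma_{\gamma\gamma}\,\delta(M^2-m_H^2)/m_H$. Hence

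$$\sigma=K\,F,\qquad K=\frac{2\alpha^2\Gamma_{\gamma\gamma}}{m_H^3}=0.1975\ {\rm ab}. \tag{13}$$

The results are collected in Table 1.

**Table 1.** Single-Higgs cross sections in ab, without branching ratios or cuts on the decay products. The ellipse has $a_1=1$ GeV and $a_2=10$ GeV. The VBF rows are the sum of $WW$ and $ZZ$ fusion from Eq. (19).

| $\sqrt s$ [TeV] | 1.5 | 3 | 6 | 10 | 14 | 30 | 100 |
|---|---|---|---|---|---|---|---|
| $\gamma\gamma$, Table 1 of [1] | 235 | 366 | 529 | 671 | 776 | 1050 | 1580 |
| Eq. (14) | 234.9 | 366.0 | 529.1 | 671.3 | 775.7 | 1046 | 1576 |
| $\gamma\gamma$, EPA, Eq. (12) | 872 | 1406 | 2075 | 2660 | 3091 | 4207 | 6403 |
| $\gamma\gamma$, $p_T<30$ GeV | 637 | 1035 | 1538 | 1978 | 2303 | 3144 | 4795 |
| $\gamma\gamma$, $p_T<10$ GeV | 463 | 772 | 1170 | 1524 | 1788 | 2481 | 3864 |
| VBF, $p_T<10$ GeV | 2990 | 4120 | 5260 | 6100 | 6650 | 7910 | 9880 |
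| $\gamma\gamma$, ellipse | 252 | 442 | 701 | 939 | 1121 | 1607 | 2615 |
| VBF, ellipse | 299 | 412 | 526 | 610 | 665 | 791 | 988 |

The first and third rows should agree, since both refer to the spectrum (2). They differ by a factor between 3.7 and 4.1. At 10 TeV, for example, $\ln^2(E^2/m^2)=463.5$ and $F_2=29.06$, so (13) gives 2660 ab instead of 671 ab.

Our normalization can be tested against [9], where the $e^+e^-$ cross sections for $Q_i^2<2\ {\rm GeV}^2$ are about 90 ab at 240 GeV and 200 ab at 350 GeV. With $\ell=\ln(2\,{\rm GeV}^2/m_e^2)$, the product $KF_0$ describes the slightly looser cut $\mathbf k_i^2<2\ {\rm GeV}^2$. It gives 105 and 223 ab.

The entries of [1] do follow from a different spectrum. If $P$ is replaced by $P_*=(1-x+x^2)/x$, which is half as large at small $x$, the residue calculation above gives

$$\sigma=K_*F_*(T)\ln^2\frac{E^2}{m^2},\qquad F_*(T)=(1+\tau+\tau^2)T-1+\tau^2 . \tag{14}$$

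The single value $K_*=0.1865$ ab, corresponding to $\Gamma_{\gamma\gamma}=8.8$ keV, reproduces all seven entries to their printed digits. We have not seen the code of [1], and our single-Higgs results do not depend on this identification.

The veto has a large effect. At 10 TeV the rate for $p_T<10$ GeV is 57% of the EPA value, and it grows by 30% when the cut is relaxed to 30 GeV. Even after the 10 GeV veto, the signal is 2.0 to 2.4 times the rate quoted in [1].

Heavier systems lose more. At 10 TeV with a 10 GeV veto, $F_0/F_{\rm EPA}$ equals 0.49, 0.42, 0.37 and 0.28 for $M=0.25$, $0.47$, $0.75$ and $2$ TeV. Eq. (10) gives the $HH$ and $HHH$ rates from any calculation of $\hat\sigma$.

These rates can also be estimated from the table of [1], on the assumption that its multi-Higgs entries correspond to the same $P_*$. Let $\Sigma(\sqrt s)$ be an entry divided by $\ln^2(E^2/m^2)$. The growth of $\Sigma$ between 30 and 100 TeV gives $\int\hat\sigma_{HH}\,dM^2/M^2\simeq1.0$ fb for $P_*$, but only 0.26 fb for $P$. The smaller value is hard to reconcile with a peak of 0.28 fb at 470 GeV [1] and a $J_z=2$ cross section of about 0.4 fb at 800 GeV [13]. This supports the assumption.

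For the 10 GeV veto, and with $F_*=0$ at negative argument,

$$F_0(T)\simeq150F_*(T)+320F_*(T-1.022)+290F_*(T-2.408)+480F_*(T-3.794). \tag{15}$$

The shifts are the values of $\ln(s/s')$ for $\sqrt s=10$ TeV and $\sqrt{s'}=6,\,3,\,1.5$ TeV. The ratio of the right side to the left side is:

| $T$ | 1.2 | 1.5 | 2 | 2.41 | 3 | 3.79 | 5 | 6 | 7.38 |
|---|---|---|---|---|---|---|---|---|---|
| ratio | 1.01 | 1.08 | 1.02 | 0.96 | 1.02 | 0.98 | 1.05 | 1.02 | 0.96 |

This range extends from $M=5.5$ TeV down to $2m_H$. Larger masses contribute less than 2% if $\hat\sigma$ stays below its peak value. Since $\hat\sigma\ge0$, inserting (15) in (10) gives, to about 10%,

$$\sigma\simeq150\,\Sigma(10)+320\,\Sigma(6)+290\,\Sigma(3)+480\,\Sigma(1.5).$$

At 10 TeV this yields

$$\sigma_{HH}\simeq3.4\ {\rm ab},\qquad \sigma_{HHH}\simeq8\times10^{-3}\ {\rm ab}\qquad(p_T<10\ {\rm GeV}). \tag{16}$$

The values of [1] before any cut are 2.47 ab and $6.6\times10^{-3}$ ab.

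## 5 Vector-boson fusion and interference at small transverse momentum

The complete tree-level Higgs distributions in VBF are known [14,15]. We need only their limit at small $\mathbf q$ and large $s$, which we derive directly.

Each lepton current is dominated by its large light-cone component, so that $J_1\cdot J_2=2s\sqrt{z_1z_2}$. With the vertex $2M_V^2/v$, where $v^{-2}=\sqrt2G_F$, the amplitude and phase space are

$$\mathcal M_{VV}=\frac{16s\sqrt{z_1z_2}\,g_1g_2}{v^3}\prod_{i=1,2}\Big(1+\frac{\mathbf k_i^2}{z_iM_V^2}\Big)^{-1},\qquad d\sigma=\frac{\overline{|\mathcal M|^2}\,dy\,d^2k_1d^2k_2}{256\pi^5s^2z_1z_2}. \tag{17}$$

For $V=Z$, each $g_i$ is $g_L=s_W^2-\frac12$ or $g_R=s_W^2$. For $V=W$, $g_1g_2=\frac12$ in one helicity configuration and zero in the others. The helicity averages of $(g_1g_2)^2$ are thus $C_W=\frac1{16}$ and $C_Z=\frac14(g_L^2+g_R^2)^2$.

Without a veto, (17) gives $d\sigma/d\ln s=C_VM_V^4/(\pi^3v^6)$. This is 147 fb for $WW$ and 15.6 fb for $ZZ$, in agreement with the slopes of the tree-level entries of [1] between 10 and 100 TeV.

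At $\mathbf q=0$, Eq. (17) becomes

$$\frac{d\sigma}{dy\,d^2q}=\frac{C_VM_V^2}{\pi^4v^6}\,I(z_1,z_2),\qquad I(z_1,z_2)=\int_0^\infty\frac{du}{(1+u/z_1)^2(1+u/z_2)^2}. \tag{18}$$

Up to $O(x_1x_2)$ we have $I(z_1,z_2)=I(z_1,1)+I(z_2,1)-\frac13$, with

$$I(z,1)=\frac{z(1+z)}{x^2}+\frac{2z^2\ln z}{x^3}.$$

A primitive of $[I(z,1)-\frac13]/x$ is

$$-\frac{2z^3\ln z}{3x^3}-\frac{2}{3x^2}+\frac5{3x},$$

which equals $1$ at $x=1$ and tends to $11/9$ at $x=0$. Hence $\int dy\,I=T/3-4/9$. Multiplying by the window area gives

$$\sigma_{VV}=\frac{C_VM_V^2}{3\pi^3v^6}\,a_1a_2\Big(T-\frac43\Big). \tag{19}$$

The prefactor is 7.59 ab/GeV² for $WW$ and 0.625 ab/GeV² for $ZZ$. The relative corrections are $O(a_2^2/M_V^2)$ and $O(m_H^2/s)$, apart from logarithms.

Only $ZZ$ fusion has the same final state as the signal. To find the interference of its tree amplitude with the double photon pole, we keep the muon helicities $\xi_i=\pm1$. For $m\to0$, the light-front current [16], after the subtraction used in Section 2, has transverse part

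$$\mathbf j=-\frac{(2-x)\,\mathbf k+i\xi x\,\tilde{\mathbf k}}{x\sqrt z}, \tag{20}$$

where $\tilde{\mathbf k}$ is $\mathbf k$ rotated by $90^\circ$. The term in $\xi$ is the only helicity dependence of the current, and it is of relative order $x$.

For any $n$, the interference with the $Z$ couplings removed can be written as

$$R_0+\xi_1R_1+\xi_2R_2+\xi_1\xi_2R_{12},$$

where $R_{12}$ carries a factor $x_1x_2=\tau$. Both hard amplitudes conserve parity, so $R_1$ and $R_2$ vanish after integration over a mirror-symmetric region. The couplings are $g_V+\xi_ig_A$, with $g_{V,A}=(g_R\pm g_L)/2$. Averaging over helicities leaves

$$\sigma_{\rm int}=g_V^2R_0+g_A^2R_{12}.$$

In the same way, $\sigma_{ZZ}$ is $(g_V^2+g_A^2)^2$ times the squared amplitude without couplings, up to $O(\tau)$. The Cauchy–Schwarz inequality then gives

$$|\sigma_{\rm int}|\le2\sqrt{\sigma_{\gamma\gamma}\sigma_{ZZ}}\left[\frac{g_V^2}{g_V^2+g_A^2}+O(\tau)\right],\qquad \frac{g_V^2}{g_V^2+g_A^2}=0.0115 . \tag{21}$$

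The smallness of $g_V$ also suppresses the lowest-order mixed $Z/\gamma$ parton distribution [17].

For $n=1$ we can compute the leading term. Write the on-shell coupling as $\frac14c_\gamma HF_{\mu\nu}F^{\mu\nu}$, so that $\Gamma_{\gamma\gamma}=c_\gamma^2m_H^3/64\pi$. The $W$ loop makes $c_\gamma$ negative. The pole amplitude is

$$\mathcal M_{\gamma\gamma}=\frac{c_\gamma e^2m_H^2}{2}\,\frac{\mathbf j_1\cdot\mathbf j_2}{Q_1^2Q_2^2}.$$

Combining it with (17) for $m\ll k_i\ll M_Z$, and dropping the $O(\tau)$ helicity term, gives

$$d\sigma_{\rm int}=\frac{\alpha c_\gamma g_V^2}{4\pi^4v^3}(2-x_1)(2-x_2)\frac{\mathbf k_1\cdot\mathbf k_2}{\mathbf k_1^2\mathbf k_2^2}\,dy\,d^2k_1d^2k_2 .$$

At fixed $\mathbf q$, the azimuthal average of $\mathbf k_1\cdot\mathbf k_2/\mathbf k_2^2$ is $-1$ for $k_1>q$ and zero for $k_1<q$. The $Z$ propagators cut the integral off at $k_1\sim M_Z$. Using $\int dy\,(2-x_1)(2-x_2)=4(T-1)+O(\tau T)$, we find

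$$\frac{d\sigma_{\rm int}}{d^2q}=\frac{\alpha|c_\gamma|g_V^2}{\pi^3v^3}\,(T-1)\ln\frac{M_Z^2}{q^2}+\dots \tag{22}$$

The omitted terms have no $\ln q$. They come from $k_i\sim M_Z$ and cannot be separated from the electroweak corrections to $ZZ$ fusion.

The interference is thus constructive and logarithmically enhanced at small $p_T$. It is nevertheless tiny. At 10 TeV with $p_T<10$ GeV, Eq. (22) gives about 1.5 ab to logarithmic accuracy, or 0.1% of the signal.

## 6 Making $\gamma\gamma\to H$ larger than the $WW,ZZ\to H$ background

Eqs. (9) and (19) depend on the window in different ways. The background is proportional to the area $a_1a_2$. The signal depends only logarithmically on the harmonic mean $p_0$, and the shape parameter $\omega$ never exceeds $\pi^2/3$.

With a circular veto, photon fusion exceeds the sum of $WW$ and $ZZ$ fusion below $p_T=3.7$, $4.5$ and $5.9$ GeV at $\sqrt s=3$, $10$ and $100$ TeV. Such a cut would require very accurate jet energies.

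It is enough, however, to resolve one component of $\mathbf q$. In a two-body decay, the component normal to the decay axis is measured by the acoplanarity of the decay products and is much less sensitive to their energy resolution. This idea comes from Drell–Yan measurements [18]. For $H\to b\bar b$, a component of 1 GeV corresponds to an acoplanarity of about 20 mrad.

We therefore keep $a_2=10$ GeV along the decay axis and take $a_1=1$ GeV across it. This gives $\ell=5.69$ and $\omega=1.68$. Relative to the 10 GeV circle, the background falls by a factor of ten, while 54–68% of the signal survives. The resulting ratios are shown in Table 2.

**Table 2.** Ratio of photon fusion to $WW$ plus $ZZ$ fusion for a single Higgs boson. The first row takes the signal of [1], with no loss from the veto, and the background of Eq. (19).

| $\sqrt s$ [TeV] | 1.5 | 3 | 6 | 10 | 14 | 30 | 100 |
|---|---|---|---|---|---|---|---|
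| Rate of [1], $p_T<10$ GeV | 0.08 | 0.09 | 0.10 | 0.11 | 0.12 | 0.13 | 0.16 |
| This work, $p_T<10$ GeV | 0.16 | 0.19 | 0.22 | 0.25 | 0.27 | 0.31 | 0.39 |
| This work, ellipse | 0.84 | 1.07 | 1.33 | 1.54 | 1.68 | 2.03 | 2.65 |

At 10 TeV with 10 ab⁻¹, the ellipse contains about 9400 photon-fusion Higgs bosons and 6100 from VBF. Eqs. (9) and (18) are differential in $y$, so acceptance cuts can be applied to them directly. A Gaussian resolution with the same aspect ratio as the window turns it into a superposition of ellipses, and is covered by the same formulas.

These ratios refer to Higgs production at parton level. The $\gamma\gamma\to b\bar b$ continuum [9] is not reduced by the veto relative to the signal. QCD radiation and semileptonic decays will broaden the measured acoplanarity. A statistical significance would require a detector study that includes these effects.

## 7 Conclusions

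We have computed photon-fusion production of any number of Higgs bosons with a transverse-momentum veto, including all terms that are not power suppressed. The luminosity is given by Eqs. (9)–(11). Zγ fusion is a power correction in the accepted region, and the interference with $ZZ$ fusion is bounded by Eq. (21). This answers, at lowest order, the two questions left open in [1].

The single-Higgs signal after a 10 GeV veto is at least about twice the published rate before any cut. With an elliptic veto, photon fusion becomes the largest Higgs production mechanism in the accepted region from about 3 TeV upward. At 10 TeV, its ratio to VBF is 14 times the value implied by the rate and cut of [1].

Higher-order corrections, including vacuum polarization in the photon propagators, are not included. The VBF background has been obtained in closed form only for $n=1$. The numerical $HH$ and $HHH$ estimates in Eq. (16) rest on our reading of the table of [1], and should be confirmed by inserting the one-loop partonic cross sections into Eq. (10).
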